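\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\title{A Counting Version of the Multidimensional Szemer\'edi Theorem for Arbitrary Ground Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subseteq\N^d$ have $k\geq3$ points. Call a set \emph{$X$-free} if it contains no translate of a positive dilate of $X$, and let $r_X(n)$ be the size of a largest $X$-free subset of $\{1,\dots,n\}^d$. Behague, Hyde, Morrison, Noel and Wright proved that this grid has $2^{O(r_X(n))}$ $X$-free subsets for infinitely many $n$. We prove this for every $n$, with a constant depending only on $k$, and with any finite set in place of the grid. In fact, over any field, a hypergraph whose hyperedges are copies of one $k$-point pattern has at most $2^{O(k^{10}\alpha)}$ independent sets, where $\alpha$ is its independence number. One consequence is a counting version of the Density Hales--Jewett Theorem. For integer patterns of diameter at most $\exp(k^{0.49})$, we improve the exponent to $(1+o(1))\alpha$ as $k\to\infty$, uniformly in the ground set. For each fixed $X$, we obtain the count $2^{(1+o(1))r_X(n)}$ on a set of $n$ of logarithmic density one. The proofs combine hypergraph containers with supersaturation theorems which hold in every ground set.
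\end{abstract}

\section{Introduction}

By a theorem of Szemer\'edi~\cite{Sz}, the size $r_k(n)$ of a largest subset of $[n]:=\{1,\dots,n\}$ with no $k$-term arithmetic progression is $o(n)$. Furstenberg and Katznelson extended this first to arbitrary finite patterns in any dimension~\cite{FK}, and later to combinatorial lines, in the Density Hales--Jewett Theorem~\cite{DHJ}. This paper concerns the number of sets which avoid such a pattern.

Let $\F$ be a field and let $X\subseteq\F^d$ be finite. By a \emph{copy} of $X$ we mean a set $b+rX$ with $b\in\F^d$ and $r\in\F\setminus\{0\}$, and we call $r$ its \emph{ratio}. Unless another field is named, $\F=\R$. A subset of $\R^d$ is \emph{$X$-free} if it contains no copy of $X$ with positive ratio, and $r_X(n)$ is the maximum size of an $X$-free subset of $[n]^d$.

\begin{thm}[Furstenberg and Katznelson~\cite{FK}]
Every finite non-empty set $X\subseteq\N^d$ satisfies $r_X(n)=o(n^d)$.
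\end{thm}

The subsets of one extremal set already give $2^{r_X(n)}$ sets which are $X$-free. Cameron and Erd\H{o}s asked whether, for progressions, this accounts for almost all of the exponent.

\begin{ques}[Cameron and Erd\H{o}s~\cite{CE}, for $X=\{1,\dots,k\}$]\label{ques:CE}
If $|X|\geq3$, does $[n]^d$ have $2^{(1+o(1))r_X(n)}$ $X$-free subsets?
\end{ques}

Balogh, Liu and Sharifzadeh~\cite{BLS} obtained the exponent $O(r_k(n))$ for progressions, along an infinite sequence of $n$. Kim~\cite{Kim} did the same for the \emph{corner}, which consists of the origin and the $d$ standard basis vectors. Both results are cases of the following theorem.

\begin{thm}[Behague, Hyde, Morrison, Noel and Wright~\cite{BHMNW}]\label{thm:BHMNW}
If $X\subseteq\N^d$ is finite and $|X|\geq3$, then there are infinitely many $n$ for which $[n]^d$ has $2^{O(r_X(n))}$ $X$-free subsets.
\end{thm}

There have been two recent advances. Morris, Ortega and Ru\'e~\cite{MOR} studied the variant in which copies with negative ratio are forbidden too, with $r_X(n)$ modified accordingly. They proved the bound $2^{O(r_X(n))}$ for all $n$, with a constant depending on $X$, and the bound $2^{(1+o(1))r_X(n)}$ for infinitely many $n$ when $|X|\geq5$. They remark that their proof of the second bound adapts to the setting of Theorem~\ref{thm:BHMNW}, but that their proof of the first does not immediately do so. For progressions, Yang~\cite[Theorem~5.2]{Yang} answered Question~\ref{ques:CE} positively on a set of $n$ of logarithmic density one.

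Our main result shows that Theorem~\ref{thm:BHMNW} needs neither a special choice of $n$ nor the grid. An \emph{$X$-hypergraph} is a hypergraph whose vertex set is a finite non-empty subset of $\F^d$ and each of whose hyperedges is a copy of $X$. Not every copy inside the vertex set has to be a hyperedge. We write $i(\cH)$ for the number of independent sets of a hypergraph $\cH$, and $\alpha(\cH)$ for the size of a largest one.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. If $\F$ is a field and $X\subseteq\F^d$ has $k\geq3$ points, then every $X$-hypergraph $\cH$ satisfies
\[i(\cH)\leq 2^{Ck^{10}\alpha(\cH)}.\]
In particular, if $X\subseteq\N^d$, then $[n]^d$ has at most $2^{Ck^{10}r_X(n)}$ $X$-free subsets for every $n\geq1$.
\end{thm}

The freedom to choose the field, the vertices and the hyperedges gives several further counting theorems.

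\begin{cor}\label{cor:examples}
For $k\geq3$, each of the following families $\mathcal F$ has $\log_2|\mathcal F|\leq Ck^{10}\max_{A\in\mathcal F}|A|$.
\begin{enumerate}[(a)]
\item The subsets of a finite set $V\subseteq\R^d$ containing no copy of a given $k$-point set with ratio in a given subset of $\R\setminus\{0\}$.
\item The subsets of $[k]^n$ containing no combinatorial line.
\item The subsets of a finite set $V\subseteq\R^2$ containing no image of a given $k$-point set under an orientation-preserving similarity.
\end{enumerate}
\end{cor}

Part (a) is immediate. It includes the multidimensional bound for all $n$ from~\cite{MOR}, and it allows, say, prime coordinates or square ratios. For (b), the injection $w\mapsto\sum_iw_ik^i$ takes combinatorial lines to copies of $[k]$. For (c), take $\F=\mathbb C$ and $d=1$. Part (c) covers subsets of $[n]^2$ with no isosceles right triangle in any orientation. No such sets of size $n^{2-o(1)}$ are known (see~\cite{Korsky}), whereas the arguments of~\cite{BHMNW,MOR} start from a Behrend-type lower bound.

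Theorem~\ref{thm:main} fails for $k=2$, since $[n]$ has $n+1$ subsets which are $\{1,2\}$-free. Moreover, the factor $Ck^{10}$ cannot be replaced by $1+o(1)$ for fixed $k$. Indeed, $m$ disjoint hyperedges have $(2^k-1)^m$ independent sets and independence number $(k-1)m$, so the factor must exceed $1+1/(2k)$. Our second result says that it does tend to $1$ as $k$ grows, provided that the pattern is not extremely spread out.

\begin{thm}\label{thm:large}
There is an absolute constant $c>0$ with the following property. Let $0<\eps\leq1$ and let $X\subseteq[L]^d$ have $k\geq3$ points, where
\[\log(kL)\leq c\,\eps^2\sqrt k/\log k.\]
Then every $X$-hypergraph $\cH$ satisfies $i(\cH)\leq2^{(1+\eps)\alpha(\cH)}$. In particular, $[n]^d$ has at most $2^{(1+\eps)r_X(n)}$ $X$-free subsets for every $n\geq1$.
\end{thm}

For the $d$-dimensional corner, for example, the exponent is $(1+O(d^{-1/4}\log d))r_X(n)$ for every $n$. Finally, for a fixed pattern in the grid, we answer Question~\ref{ques:CE} for most $n$. This extends Yang's theorem to all patterns, with an explicit rate.

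\begin{thm}\label{thm:most}
Let $X\subseteq\N^d$ be finite with $|X|\geq3$, and write the number of $X$-free subsets of $[n]^d$ as $2^{(1+\eta(n))r_X(n)}$, so that $\eta(n)\geq0$. Then, as $N\to\infty$,
\[\sum_{n\leq N}\frac{\eta(n)}{n}=O_X\left(\sqrt{\log N}\,\log\log N\right).\]
In particular, $\eta(n)\leq(\log\log n)^2/\sqrt{\log n}$ on a set of logarithmic density one.
\end{thm}

We do not settle Question~\ref{ques:CE} for a fixed pattern and all $n$. Nor do we know whether $Ck^{10}$ in Theorem~\ref{thm:main} can be replaced by an absolute constant.

The proofs use the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}, in a form due to Campos and Samotij~\cite{CS}. We apply it repeatedly, as in~\cite{MS,FMS,MOR}. The main task is to prove supersaturation. Taking a binomial random subset shows that $y\alpha(\cH)$ vertices span $\Omega_k(y^k\alpha(\cH))$ hyperedges when $y\geq2$, which just fails to make the total cost of the iteration converge. Any exponent larger than $k$ suffices; the value of such a power gain for counting was recognized by Ferber, McKinley and Samotij~\cite{FMS}. Earlier proofs find the gain by comparing grids of different sizes. We instead construct a random subset of an arbitrary ground set which contains each copy of $X$ less often than a binomial subset of the same density does.

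For Theorem~\ref{thm:main}, the construction starts from a Fourier perturbation of the kind which shows that linear systems of odd girth are not Sidorenko; see Fox, Pham and Zhao~\cite{FPZ}, Kam\v{c}ev, Liebenau and Morrison~\cite{KLM}, and Cho, Conlon, Lee, Skokan and Versteegen~\cite{CCLSV}. We amplify it by taking products, as Conlon, Lee and Sidorenko~\cite{CLS} and Nie and Spiro~\cite{NS} do for hypergraph Tur\'an problems. For Theorem~\ref{thm:large}, we start from the torus version of Behrend's construction~\cite{Behrend}, due to Green and Wolf~\cite{GW} and used in arbitrary sets of integers by O'Bryant~\cite{OB}. We modify it to have density close to $1$, with help from the argument behind Gallagher's larger sieve~\cite{Gallagher}. Sets of density close to $1$ without long progressions appear in work of Fox and Hunter~\cite{FH}.

Section~\ref{sec:supersat} contains the supersaturation lemmas needed for Theorems~\ref{thm:main} and~\ref{thm:most}, and Section~\ref{sec:large} contains the one needed for Theorem~\ref{thm:large}. All three theorems are deduced in Section~\ref{sec:main}. From now on, $k=|X|\geq3$ and
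\[\gamma:=\frac1{2592k^4}.\]
We write $e_\cH(A)$ for the number of hyperedges of $\cH$ inside $A$. Logarithms without a subscript have base $e$, and implied constants without a subscript are absolute.

\section{Supersaturation lemmas}\label{sec:supersat}

We first record how a random set which rarely contains a hyperedge yields supersaturation.

\begin{lem}\label{lem:deletion}
Let $U$ be a random set of vertices of an $X$-hypergraph $\cH$. Suppose that $\PP[v\in U]\geq\mu$ for every vertex $v$ and $\PP[Y\subseteq U]\leq\nu$ for every hyperedge $Y$. Then every $A\subseteq V(\cH)$ satisfies
\[\nu\cdot e_\cH(A)\geq\mu|A|-\alpha(\cH).\]
\end{lem}

\begin{proof}
Removing one vertex from each hyperedge in $A\cap U$ leaves an independent set, so $|A\cap U|-e_\cH(A\cap U)\leq\alpha(\cH)$. Now take expectations.
\end{proof}

Our first construction of $U$ uses only one linear relation on three points of each hyperedge. It is convenient to place this relation in a finite field.

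\begin{lem}\label{lem:field}
For every $X$-hypergraph $\cH$, over any field, there are a finite field $K$, an injection $\varphi:V(\cH)\to K$ and non-zero $\lambda_1,\lambda_2,\lambda_3\in K$ with sum zero such that every hyperedge contains distinct vertices $v_1,v_2,v_3$ with $\sum_i\lambda_i\varphi(v_i)=0$.
\end{lem}

\begin{proof}
The map $(a_1,\dots,a_d)\mapsto\sum_ia_iz^i$ is an $\F$-linear injection of $\F^d$ into the field $\F(z)$ of rational functions. It takes copies of $X$ to copies of the image of $X$, so we may assume that $d=1$. Fix distinct $x_1,x_2,x_3\in X$ and put
\[\lambda_1:=x_2-x_3,\qquad\lambda_2:=x_3-x_1,\qquad\lambda_3:=x_1-x_2.\]
Then $\sum_i\lambda_i=\sum_i\lambda_ix_i=0$, and hence $\sum_i\lambda_i(b+rx_i)=0$ for all $b$ and $r$.

Consider the subring of $\F$ generated by $V(\cH)$, the elements $\lambda_i^{\pm1}$, and the elements $(u-v)^{-1}$ for distinct vertices $u,v$. Let $K$ be its quotient by a maximal ideal. A field which is finitely generated as a ring is finite (see~\cite[Chapter~7]{AM}), so $K$ is finite. The quotient map sends units to non-zero elements. It is therefore injective on $V(\cH)$, and the images of the $\lambda_i$ are non-zero.
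\end{proof}

The next lemma is the key step towards Theorem~\ref{thm:main}.

\begin{lem}\label{lem:supersat}
Let $\cH$ be an $X$-hypergraph over any field, and let $\alpha=\alpha(\cH)$. If $A\subseteq V(\cH)$ and $|A|\geq4\alpha$, then
\[e_\cH(A)\geq\alpha\left(\frac{|A|}{4\alpha}\right)^{(1+\gamma)k}.\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:field} and identify each vertex with its image in $K$. Let $\chi$ be a non-trivial additive character of $K$, and define $g:K\to[-1,1]$ by
\[g(x):=\frac16\sum_{i=1}^3\bigl(\chi(\lambda_ix)+\chi(-\lambda_ix)\bigr).\]
Choose $a,b\in K$ uniformly and independently, and let $G_v:=g(av+b)$. For a set $T$ of vertices, orthogonality of characters gives
\[\sigma(T):=\E\prod_{v\in T}G_v=\PP\left[\sum_{v\in T}\omega_v=0\text{ and }\sum_{v\in T}\omega_vv=0\right],\]
where the $\omega_v$ are independent, uniformly chosen entries of the six-term list $\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$. In particular, $\sigma(T)\geq0$. We need three more properties of $\sigma$. Let $Y$ be a hyperedge.
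\begin{itemize}
\item If $|T|\in\{1,2\}$, then $\sigma(T)=0$. This is because the $\omega_v$ are non-zero and the elements of $T$ are distinct.
\item Some triple $T\subseteq Y$ has $\sigma(T)\geq2/6^3=1/108$, by Lemma~\ref{lem:field}.
\item For $j\geq1$, the sum of $\sigma(T)$ over the $j$-element sets $T\subseteq Y$ is at most $k^{j-1}/j!$. Indeed, for any non-zero $\omega_1,\dots,\omega_j$, the equation $\sum_i\omega_iv_i=0$ has at most $k^{j-1}$ solutions in $Y^j$.
\end{itemize}
Set $\delta:=1/(12k^3)$. Since $k\delta\leq1$ and $\sum_{j\geq4}1/j!<1/18$, we get
\begin{equation}\label{eq:gain}
\E\prod_{v\in Y}(1-\delta G_v)=\sum_{T\subseteq Y}(-\delta)^{|T|}\sigma(T)\leq1-\frac{\delta^3}{108}+\frac{k^3\delta^4}{18}=1-\frac{\delta^3}{216}.
\end{equation}

We now amplify this gain. Let $t:=4\alpha/|A|\leq1$ and $m:=\lceil\delta^{-2}\log(1/t)\rceil$. Take $m$ independent copies $(G^{(1)}_v)_v,\dots,(G^{(m)}_v)_v$ of the family $(G_v)_v$, and put
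\[Z_v:=\prod_{j=1}^m\left(1-\delta G_v^{(j)}\right)>0.\]
As $\E G_v=0$, we have $\E Z_v=1$ and $\E Z_v^2\leq(1+\delta^2)^m\leq2/t$. Conditionally on all the $Z_v$, form $U$ by including each vertex $v$ independently with probability $\min\{1,tZ_v\}$. The inequality $\min\{1,y\}\geq y-y^2/4$ gives
\[\PP[v\in U]\geq t-\frac{t^2}{4}\cdot\frac2t=\frac t2.\]
For a hyperedge $Y$, on the other hand, \eqref{eq:gain} gives
\[\PP[Y\subseteq U]\leq t^k\,\E\prod_{v\in Y}Z_v\leq t^k\exp\left(-\frac{m\delta^3}{216}\right)\leq t^{k+\delta/216}=t^{(1+\gamma)k}.\]
By Lemma~\ref{lem:deletion}, $t^{(1+\gamma)k}e_\cH(A)\geq t|A|/2-\alpha=\alpha$, which is the claimed bound.
\end{proof}

For Theorem~\ref{thm:most} we also need a lemma which is specific to the grid. It is a version of the averaging over primes in~\cite{BLS,BHMNW}, arranged so that no constant factor is lost. Let $\cH_n$ be the hypergraph on $[n]^d$ whose hyperedges are all the copies of $X$ with positive ratio, so that $\alpha(\cH_n)=r_X(n)$. Let $\pi$ be the prime counting function.

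\begin{lem}\label{lem:grid}
Let $X\subseteq\N^d$ and $A\subseteq[n]^d$. For all integers $m\geq1$ and $Q\geq2$,
\[|A|\leq\left(\frac nm+Q\right)^dr_X(m)+\frac{\log_2n}{\pi(Q)}\cdot e_{\cH_n}(A).\]
\end{lem}

\begin{proof}
After a translation and a positive dilation, $0\in X\subseteq\Z^d$ and the coordinates of the points of $X$ have greatest common divisor $1$. The ratio of each hyperedge is then an integer in $[n]$, so it has at most $\log_2n$ prime factors. Hence some prime $q\leq Q$ divides the ratios of at most $e_{\cH_n}(A)\log_2n/\pi(Q)$ hyperedges in $A$. Remove one point from each of these, leaving a set $A'$.

Cover $[n]$ by $q\lceil n/(qm)\rceil\leq n/m+Q$ progressions of length $m$ and difference $q$. Their products cover $[n]^d$ by at most $(n/m+Q)^d$ translates of $q[m]^d$. A hyperedge inside such a translate has ratio divisible by $q$. So $A'$ meets each translate in an $X$-free set, which has at most $r_X(m)$ points.
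\end{proof}

\section{Stronger supersaturation for large patterns}\label{sec:large}

Lemma~\ref{lem:supersat} says nothing about sets which are only slightly larger than $\alpha(\cH)$. To treat these, we need a random set which keeps nearly every vertex but contains each hyperedge with probability at most $k^{-5k}$.

Given an integer $\ell\geq10$, divide $\R/\Z$ into $\ell^7$ half-open arcs $[i\ell^{-7},(i+1)\ell^{-7})$, which we call \emph{cells}. Real numbers are reduced modulo $1$ whenever we ask if they lie in a subset of $\R/\Z$, and $\|y\|$ is the distance from $y$ to the nearest integer. The following lemma is a routine union bound, proved in Appendix~\ref{app}.

\begin{lem}\label{lem:hitting}
Let $X\subseteq[\ell]$ and let $m\geq1$ be real. There is a union of cells $W_m$, of measure $O(\log\ell/m)$, which meets $P(X)$ whenever $P$ is a real polynomial of degree at most $2$ such that $P(X)$ meets at least $m$ cells.
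\end{lem}

We will use two kinds of polynomials which meet many cells.

\begin{lem}\label{lem:spread}
Let $X\subseteq[\ell]$ have $k$ points. In each of the following cases, $P(X)$ meets at least $k/2$ cells.
\begin{enumerate}[(a)]
\item $P(x)=(a/q+\beta)x+a_0$, where $a\in\Z$, $q\in[\ell]$ and $\ell^{-5}\leq|\beta|<\ell^{-4}$.
\item $P(x)=a_2x^2+a_1x+a_0$, where $\ell^{-5}\leq\max\{|a_1|,|a_2|\}<\ell^{-4}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $h$ be an integer with $0<|h|<\ell$. Then $\|ha/q\|$ is either $0$ or at least $1/\ell$, while $\ell^{-5}\leq|h\beta|<\ell^{-3}$. Thus $\|h(a/q+\beta)\|\geq\ell^{-5}$, and distinct points of $X$ go to distinct cells.

For (b), the values of $P$ on $[\ell]$ differ by less than $1/2$. So, if distinct $x,x'\in X$ go to the same cell, then $|P(x)-P(x')|<\ell^{-7}$. Dividing by $|x-x'|$ gives $|a_2(x+x')+a_1|<\ell^{-7}$. If a third point went to this cell, then subtracting two such estimates would give $|a_2|<2\ell^{-7}$, and then $|a_1|<5\ell^{-6}$. This contradicts the hypothesis, so each cell receives at most two points.
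\end{proof}

\begin{lem}\label{lem:strong}
There is an absolute constant $c_0>0$ with the following property. Let $0<\eps\leq1$ and let $X\subseteq[L]^d$ satisfy $\log(kL)\leq c_0\eps^2\sqrt k/\log k$. Then, for every $X$-hypergraph $\cH$, every $A\subseteq V(\cH)$ and every integer $j\geq1$,
\[e_\cH(A)\geq k^{5kj}\left((1-\eps)^j|A|-\alpha(\cH)\right).\]
\end{lem}

\begin{proof}
We construct a random set $U\subseteq V(\cH)$ such that
\begin{equation}\label{eq:goal}
\PP[v\notin U]\leq\eps\qquad\text{and}\qquad\PP[Y\subseteq U]\leq k^{-5k}
\end{equation}
for every vertex $v$ and hyperedge $Y$. The lemma then follows by applying Lemma~\ref{lem:deletion} to the intersection of $j$ independent copies of $U$. If $c_0$ is small, the hypothesis forces $k\geq4$.

We begin by reducing to one dimension. For each pair of points of $X$, select a coordinate in which they differ. Form a linear map $\R^d\to\R$ by giving the selected coordinates independent uniform coefficients from $[k^2]$, and the others coefficient $0$. Two given points of $X$ have the same image with probability at most $k^{-2}$, so some such map is injective on $X$. It sends $X$ into $[\ell]$, where $\ell:=k^4L$, and it sends copies of $X$ to copies of the image of $X$. Both inequalities in \eqref{eq:goal} pass to preimages, whether or not the map is injective on $V(\cH)$. We may therefore assume that $X\subseteq[\ell]$ and $V(\cH)\subseteq\R$.

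Call a positive integer \emph{popular} if it divides $x-x'$ for at least $k^{3/2}/4$ of the unordered pairs $\{x,x'\}$ of distinct points of $X$. Let $M$ be the least common multiple of the popular integers. Every prime power dividing $M$ is itself popular, so
\[M^{k^{3/2}/4}\leq\prod_{\{x,x'\}}|x-x'|\leq\ell^{k^2/2}.\]
Hence $M\leq\ell^R$, where $R:=\lceil2\sqrt k\rceil$.

Let $D\leq k$ and $S$ be positive integers, to be chosen at the end. Write each hyperedge as $b+rX$, and fix $T>0$ such that $T|r|\geq1$ for all of them. Choose $\theta_1,\dots,\theta_D\in[0,T]$ and $u_1,\dots,u_D\in[0,1)$ uniformly and independently. Let $y_i(v)\in[0,1)$ be the fractional part of $M\theta_iv+u_i$, and put
\[F(v):=\sum_{i=1}^Dy_i(v)^2.\]
To \emph{test} a function $f$ against a set $W\subseteq\R/\Z$ means to choose a new independent uniform $u\in[0,1)$ and discard all vertices $v$ with $f(v)+u\in W$. With the sets $W_m$ from Lemma~\ref{lem:hitting}, let $U$ be the set of vertices which survive all of the following steps.
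\begin{enumerate}[(1)]
\item For each $i\in[D]$, test $v\mapsto\theta_iv$ against $W_{\sqrt k}$.
\item For each $i\in[D]$ and each integer $0\leq s\leq R$, test $v\mapsto\ell^s\theta_iv$ against $W_{k/2}$.
\item For each $i\in[D]$, discard all $v$ with $y_i(v)\notin[1/\ell,1-1/\ell]$.
\item For each integer $0\leq s\leq S$, test $\ell^sF$ against $W_{k/2}$.
\end{enumerate}
A test against $W$ discards a given vertex with probability equal to the measure of $W$, and step (3) does so with probability at most $2D/\ell$. So there is an absolute constant $C_1\geq1$ such that
\begin{equation}\label{eq:loss}
\PP[v\notin U]\leq C_1\left(\frac D{\sqrt k}+\frac Sk\right)\log\ell.
\end{equation}

Now suppose that a hyperedge $Y=b+rX$ is contained in $U$, and fix $i\in[D]$. We first show that $M\theta_ir$ is close to an integer. By step (1), some translate of $\theta_irX$ meets fewer than $\sqrt k$ cells. By the Cauchy--Schwarz inequality, at least $(k^{3/2}-k)/2\geq k^{3/2}/4$ pairs $\{x,x'\}$ share a cell. For each such pair, $\theta_ir$ is within $\ell^{-7}$ of a fraction with denominator $|x-x'|$. Distinct fractions with denominators at most $\ell$ differ by at least $\ell^{-2}$, so all of these fractions are equal to one reduced fraction $a/q$. Its denominator divides $x-x'$ for each of these pairs. Thus $q\leq\ell$ is popular, and so $q$ divides $M$.

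Write $\theta_ir=a/q+\beta$, where $|\beta|\leq\ell^{-7}$. If $|\beta|\geq\ell^{-5-R}$, then $\ell^{-5}\leq\ell^s|\beta|<\ell^{-4}$ for some $0\leq s\leq R$. By Lemma~\ref{lem:spread}(a), step (2) would then have discarded a point of $Y$. Therefore $|\beta|<\ell^{-5-R}$. Setting $\delta_i:=M\beta$, we conclude that
\[M\theta_ir\equiv\delta_i\pmod1\qquad\text{and}\qquad|\delta_i|<\ell^{-5}.\]

Next we use step (4) to show that the $\delta_i$ are much smaller still. Fix $x_0\in X$. By step (3), the number $y_i(b+rx_0)+\delta_i(x-x_0)$ lies in $(0,1)$ for all $0\leq x\leq\ell$. For $x\in X$ it is congruent to $y_i(b+rx)$ modulo $1$, and hence equal to it. So $y_i(b+rx)=z_i+\delta_ix$ on $X$, for some $z_i\in(0,1)$. It follows that, for $x\in X$,
\[F(b+rx)=a_2x^2+a_1x+a_0,\qquad\text{where}\quad a_2=\sum_{i=1}^D\delta_i^2\quad\text{and}\quad a_1=2\sum_{i=1}^Dz_i\delta_i.\]
Let $h:=\max\{|a_1|,a_2\}$, so that $h\leq2D\ell^{-5}<\ell^{-4}$. If $h\geq\ell^{-5-S}$, then $\ell^{-5}\leq\ell^sh<\ell^{-4}$ for some $0\leq s\leq S$. By Lemma~\ref{lem:spread}(b), step (4) would then have discarded a point of $Y$. Hence $a_2<\ell^{-5-S}$.

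We have shown that $Y\subseteq U$ implies $\|M\theta_ir\|<\ell^{-(5+S)/2}$ for every $i\in[D]$. The variables $M\theta_ir$ are independent, and each is uniform on an interval of length at least $1$. Thus $\PP[\|M\theta_ir\|<\xi]\leq4\xi$ for all $\xi>0$, and
\begin{equation}\label{eq:survive}
\PP[Y\subseteq U]\leq\left(4\ell^{-(5+S)/2}\right)^D\leq\ell^{-SD/2}.
\end{equation}

Finally, take
\[D:=\left\lceil\frac{20C_1\log k}{\eps}\right\rceil\qquad\text{and}\qquad S:=\left\lceil\frac{10k\log k}{D\log\ell}\right\rceil.\]
Since $\log\ell\leq4\log(kL)$, the hypothesis gives $2C_1D\log\ell/\sqrt k=O(c_0\eps)$. This is at most $\eps/2$ if $c_0$ is small enough, and in particular $D\leq k$. The right side of \eqref{eq:loss} is now at most
\[\frac{2C_1D\log\ell}{\sqrt k}+\frac{10C_1\log k}{D}\leq\eps,\]
and the right side of \eqref{eq:survive} is at most $k^{-5k}$. This proves \eqref{eq:goal}.
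\end{proof}

\section{Main results}\label{sec:main}

We turn supersaturation into counting by means of the following container lemma.

\begin{thm}[Campos and Samotij~\cite{CS}]\label{thm:CS}
Let $\cH$ be a $k$-uniform hypergraph on a finite set $V$, and let $0<p\leq1/(8k^2)$. There are a family $\mathcal S$ of subsets of $V$, each of size at most $8k^2p|V|$, and a map $f:\mathcal S\to2^V$ such that:
\begin{itemize}
\item every independent set of $\cH$ lies in $f(S)$ for some $S\in\mathcal S$;
\item for each $S\in\mathcal S$ there is a family $\mathcal G$ of subsets of $f(S)$, each of size at least $2$, such that every hyperedge of $\cH$ inside $f(S)$ contains a member of $\mathcal G$, and $\sum_{T\in\mathcal G}p^{|T|}\leq p|f(S)|$.
\end{itemize}
\end{thm}

Let $\cH$ be an $X$-hypergraph. We say that $A\subseteq V(\cH)$ is \emph{$p$-sparse} if
\[e_\cH(A)\leq k^2p^{1-k}|A|,\]
and we let $s_\cH(p)$ be the maximum size of a $p$-sparse set. Note that $s_\cH(p)\geq\alpha(\cH)$. Repeated use of Theorem~\ref{thm:CS} bounds $i(\cH)$ in terms of this function.

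\begin{cor}\label{cor:count}
Let $\cH$ be an $X$-hypergraph over any field, and let $1/(8k^2)\geq p_1>p_2>\cdots$ be a sequence tending to $0$. Then
\[\log_2i(\cH)\leq s_\cH(p_1)+8k^2\sum_{j\geq1}p_j\log_2(1/p_j)\,s_\cH(p_{j+1}).\]
\end{cor}

\begin{proof}
The parameters $b$ and $r$ of a copy are determined by the images of two distinct points of $X$. So any two vertices lie in at most $k^2$ hyperedges.

Apply Theorem~\ref{thm:CS} to an induced subhypergraph $\cH[A]$. For each $S\in\mathcal S$, the family $\mathcal G$ has at most $p^{1-k}|f(S)|$ members of size at most $k$, and each of these lies in at most $k^2$ hyperedges. Thus $f(S)$ is $p$-sparse. Also, with $\tau:=8k^2p\leq1$,
\[|\mathcal S|\leq\sum_{m\leq\tau|A|}\binom{|A|}m\leq(e/\tau)^{\tau|A|}\leq(1/p)^{8k^2p|A|}.\]

Let $h_j$ be the maximum of $\log_2i(\cH[A])$ over all $p_j$-sparse sets $A$. Taking $p=p_j$ and a $p_{j+1}$-sparse set $A$ above, we obtain
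\[h_{j+1}\leq h_j+8k^2p_j\log_2(1/p_j)\,s_\cH(p_{j+1}).\]
We have $h_1\leq s_\cH(p_1)$. For large $j$, the whole vertex set is $p_j$-sparse and so $h_j=\log_2i(\cH)$. Summing over $j$ completes the proof.
\end{proof}

We are now ready for the main theorem, which we recall.

\begin{mainagain}
There is an absolute constant $C$ with the following property. If $\F$ is a field and $X\subseteq\F^d$ has $k\geq3$ points, then every $X$-hypergraph $\cH$ satisfies $i(\cH)\leq2^{Ck^{10}\alpha(\cH)}$. In particular, if $X\subseteq\N^d$, then $[n]^d$ has at most $2^{Ck^{10}r_X(n)}$ $X$-free subsets for every $n\geq1$.
\end{mainagain}

\begin{proof}
Let $\alpha=\alpha(\cH)$. We claim that, for all $0<p\leq1$,
\begin{equation}\label{eq:sparse}
s_\cH(p)\leq24p^{\gamma-1}\alpha.
\end{equation}
Let $A$ be $p$-sparse and put $y:=|A|/(4\alpha)$. We may assume that $y\geq1$. Lemma~\ref{lem:supersat} gives $y^{(1+\gamma)k}\leq4k^2p^{1-k}y$. Since $4k^2\leq6^{k-1}$ for $k\geq3$, it follows that
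\[y^{k-1+\gamma k}\leq(6/p)^{k-1}.\]
Now $(1-\gamma)(k-1+\gamma k)=k-1+\gamma(1-\gamma k)\geq k-1$. Hence $y\leq(6/p)^{1-\gamma}$, which proves \eqref{eq:sparse}.

Let $0<p\leq1/(8k^2)$ and apply Corollary~\ref{cor:count} with $p_j=2^{1-j}p$. By \eqref{eq:sparse}, we have $p_j\,s_\cH(p_{j+1})\leq48p_j^\gamma\alpha$. Moreover,
\[\log_2(1/p_j)=O\bigl(\gamma^{-1}p_j^{-\gamma/2}\bigr)\qquad\text{and}\qquad\sum_{j\geq1}p_j^{\gamma/2}=O\bigl(\gamma^{-1}p^{\gamma/2}\bigr).\]
As $k^2\gamma^{-2}=O(k^{10})$, we conclude that
\begin{equation}\label{eq:refined}
\log_2i(\cH)\leq s_\cH(p)+O\bigl(k^{10}p^{\gamma/2}\alpha\bigr).
\end{equation}
For $p=1/(8k^2)$, the first term is at most $192k^2\alpha$ by \eqref{eq:sparse}, and the bound on $i(\cH)$ follows. The statement about the grid is the case $\cH=\cH_n$.
\end{proof}

For large patterns, Lemma~\ref{lem:strong} takes the place of Lemma~\ref{lem:supersat}.

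\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\alpha=\alpha(\cH)$ and take $c\leq\min\{c_0/16,1/12\}$, so that Lemma~\ref{lem:strong} applies with $\eps/4$ in place of $\eps$. The hypothesis implies that $k^{-1/2}\leq c\eps$. Put $p_j:=k^{-5j}$. If $A$ is $p_j$-sparse, then $k^{-5kj}e_\cH(A)\leq k^2p_j|A|\leq k^{-3j}|A|$, and so Lemma~\ref{lem:strong} gives
\[\alpha\geq\left((1-\eps/4)^j-k^{-3j}\right)|A|\geq\left(1-\eps/4-k^{-3}\right)^j|A|\geq(1-\eps/3)^j|A|.\]
Hence $s_\cH(p_j)\leq(1+\eps/2)^j\alpha\leq2^j\alpha$. By Corollary~\ref{cor:count},
\[\frac{\log_2i(\cH)}\alpha\leq1+\frac\eps2+8k^2\sum_{j\geq1}k^{-5j}\cdot5j\log_2k\cdot2^{j+1}=1+\frac\eps2+O\left(\frac{\log k}{k^3}\right).\]
The last term is $O(c\eps)$, which is at most $\eps/2$ if $c$ is small enough.
\end{proof}

The remaining proof is the only one which needs a lower bound on $r_X(n)$. We use the multidimensional form of Behrend's bound, as stated in~\cite[Appendix~A]{BHMNW}: if $X\subseteq\N^d$ and $|X|\geq3$, then there is $c_X>0$ such that, for all $n\geq1$,
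\begin{equation}\label{eq:behrend}
0\leq w(n):=\log\frac{n^d}{r_X(n)}\leq c_X\sqrt{\log n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Let $N$ be large in terms of $X$, and put $p:=(\log N)^{-2/\gamma}$. By Chebyshev's estimate for $\pi$, there is an integer $Q\leq(\log N)^{O_X(1)}$ such that
\[\pi(Q)\geq k^2p^{1-k}\cdot\log_2N\cdot\log N.\]
Set $M:=Q\lceil\log N\rceil$, so that $\log M=O_X(\log\log N)$.

Suppose that $M\leq n\leq N$, and let $m:=\lfloor n/M\rfloor$. Then $Q\leq(n/m)/\log N$. Applying Lemma~\ref{lem:grid} to a largest $p$-sparse set in $\cH_n$ gives
\[\left(1-\frac1{\log N}\right)s_{\cH_n}(p)\leq\left(1+\frac1{\log N}\right)^d\left(\frac nm\right)^dr_X(m).\]
By \eqref{eq:refined}, we also have $\log_2i(\cH_n)\leq(1+O_X(1/\log N))s_{\cH_n}(p)$. Combining these bounds, dividing by $r_X(n)$ and taking logarithms yields
\begin{equation}\label{eq:pointwise}
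\log(1+\eta(n))\leq w(n)-w(\lfloor n/M\rfloor)+O_X(1/\log N).
\end{equation}

We now sum over $n$ with weight $1/n$. For $1\leq m\leq N/M-1$, the $M$ integers $n$ with $\lfloor n/M\rfloor=m$ all lie in $[M,N]$, and their reciprocals sum to at least $1/(m+1)$. Thus, by \eqref{eq:behrend},
\begin{align*}
\sum_{n=M}^N\frac{w(n)-w(\lfloor n/M\rfloor)}n&\leq\sum_{n\leq N}\frac{w(n)}n-\sum_{m\leq N/M-1}\frac{w(m)}{m+1}\\
&\leq\sum_{m\geq1}\frac{w(m)}{m(m+1)}+\sum_{N/M-1<n\leq N}\frac{w(n)}n=O_X\left(\sqrt{\log N}\,\log M\right).
\end{align*}
Theorem~\ref{thm:main} shows that $\eta(n)=O_X(1)$. So $\eta(n)=O_X(\log(1+\eta(n)))$, and the integers $n<M$ contribute $O_X(\log M)$ to $\sum\eta(n)/n$. Together with \eqref{eq:pointwise}, this proves the first assertion.

The function $(\log\log n)^2/\sqrt{\log n}$ is eventually decreasing. By the first assertion, the reciprocals of those $n\leq N$ at which $\eta(n)$ exceeds this function therefore sum to $O_X(\log N/\log\log N)$. This is $o(\log N)$, which proves the second assertion.
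\end{proof}

\appendix

\section{Hitting sets for polynomial images}\label{app}

Here we supply the standard argument which was postponed in Section~\ref{sec:large}.

\begin{proof}[Proof of Lemma~\ref{lem:hitting}]
Since $X\subseteq\Z$, changing a coefficient of $P$ by an integer does not change $P(X)$ modulo $1$. So it is enough to consider polynomials whose coefficient vector lies in $[0,1)^3$, and these satisfy $0\leq P(x)<3\ell^2$ on $X$. The set of cells met by $P(X)$ is determined by the signs of the numbers $P(x)-i\ell^{-7}$, for $x\in X$ and integers $0\leq i\leq3\ell^9$. These are at most $4\ell^{10}$ affine functions of the three coefficients. An arrangement of $N$ planes in $\R^3$ has $O(N^3)$ faces of all dimensions. Hence at most $\ell^B$ different sets of cells arise, for an absolute constant $B$.

Let $\rho:=(B+1)\log\ell/m$. If $\rho\geq1$, take $W_m=\R/\Z$. Otherwise, select each cell independently with probability $\rho$. A given set of at least $m$ cells is missed with probability at most $e^{-\rho m}=\ell^{-B-1}$. So, with probability at least $1-1/\ell$, the selected cells meet every $P(X)$ which meets at least $m$ cells. By Markov's inequality, their union has measure at most $2\rho$ with probability at least $1/2$. Some outcome has both properties, and we take $W_m$ to be the corresponding union.
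\end{proof}

\end{document}
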